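\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Contractive projections in real spaces]{Contractive projections in real spaces with 1-unconditional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a 1-complemented subspace of a real Banach space with a
1-unconditional basis. We prove that $L_p(Y)$ is isomorphic to a Banach lattice
whenever $Y$ has nontrivial type, and that $L_p(Y)$, $1<p<\infty$, has an
unconditional basis if and only if $Y$ is a UMD space.
\end{abstract}

\maketitle

This note concerns how much of the lattice structure of a real Banach space
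passes to the range of a contractive projection. For complex sequence spaces all
of it does. Kalton and Wood \cite{KW} (1976) proved that a 1-complemented
subspace of a complex space with a 1-unconditional basis again has a
1-unconditional basis.

Their proof rests on hermitian operators, and Benyamini, Flinn and Lewis
\cite{BFL} showed that the statement is false for real scalars. This leaves the
problem of whether a 1-complemented subspace $Y$ of a real space with a
1-unconditional basis has an unconditional basis with some constant
\cite[Problem 1.4]{Rsur}. Contractive projections in particular real spaces have
been studied by means of numerically positive operators. Examples are the
theorems of Kalton and Randrianantoanina \cite{KR} on hyperplanes and of
Randrianantoanina \cite{R95} on subspaces of finite codimension in nonatomic
function spaces. For Orlicz and Lorentz sequence spaces see also \cite{R97}. In
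the opposite direction, a 1-complemented subspace of a nonseparable $C(K)$-space
need not be isomorphic to any Banach lattice \cite{HMST} (cf.\ the survey
\cite{HT}).

Here we give a positive answer to the stable form of the problem, in which $Y$
is replaced by $L_p(Y)=L_p([0,1];Y)$. If $Y$ has nontrivial type, for instance
if it is superreflexive, then $L_p(Y)$ is isomorphic to a Banach lattice. For
$1<p<\infty$ the space $L_p(Y)$ has an unconditional basis as soon as $Y$ is
UMD, a condition which is necessary by a theorem of Aldous \cite{A}. The
sufficiency of UMD is known when $Y$ is assumed to have an unconditional basis
(cf.\ \cite{B}). The problem for $Y$ itself is not settled here, except when $Y$
contains a complemented copy of $L_p(Y)$ for some $1<p<\infty$.

All spaces below are real, and unexplained terms can be found in
\cite{LT,HNVW}. As in \cite[Section 3]{KR}, where the idea is credited to Flinn,
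$(u,f)\in Y\times Y^*$ is a \emph{Flinn pair} if $f(u)=1$ and
$\|I-f\otimes u\|\le1$. Given a finite family $(u_j,f_j)_{j\in J}$ of Flinn
pairs, we write $Q_j=f_j\otimes u_j$, and for $d\in\R_+^J$ we put
$$
\nn{d}=\max_{|\theta_j|\le1}\Big\|\sum_j\theta_jd_jQ_j\Big\|
=\sup_{\|x\|,\|x^*\|\le1}\sum_jd_j|f_j(x)|\,|x^*(u_j)|.
$$
This quantity is increasing in $d$ and is at least $\max_jd_j$. Products and
quotients of vectors in $\R^J$ are taken coordinatewise.

Our substitute for the theory of hermitian operators is the next proposition. It
shows that a Euclidean estimate on the matrix $(f_i(u_j))$ controls sums of the
$Q_j$, whatever the space $Y$ may be.

\begin{prop}\label{key}
Let $(u_j,f_j)_{j\in J}$ be a finite family of Flinn pairs in a Banach space
$Y$, let $\alpha,\beta\in\R_+^J$, and let
$M=(\beta_if_i(u_j)\alpha_j)_{i,j\in J}$. Then
$$\nn{\alpha\beta}\le80\,\|M\|_{\ell_2\to\ell_2}.$$
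\end{prop}

\begin{proof}
We first note that $(I+T)^{-1}$ exists and is a contraction whenever
$T=\sum d_jQ_j$ with $d\ge0$. Indeed, for $\lambda>\sum d_j$ the operator
$S=I-T/\lambda$ is a convex combination of $I$ and the $I-Q_j$. So $\|S\|\le1$,
and the Neumann series applies to $I+T=(1+\lambda)I-\lambda S$.

By homogeneity we may assume $\|M\|\le1$. Fix $\|x\|,\|x^*\|\le1$ and put
$a_j=\beta_jf_j(x)$ and $b_j=\alpha_jx^*(u_j)$. Since $x^*$ may be replaced by
$-x^*$, it suffices to prove that
$$\sigma=\sum_{a_jb_j>0}a_jb_j\le40.$$
Discard the indices with $a_jb_j\le0$, and split the rest into the sets
$$J_k=\{j:4^k\le a_j/b_j<4^{k+1}\},\qquad k_0\le k\le k_1.$$
Define $U_k:\R^{J_k}\to Y$ and $F_k:Y\to\R^{J_k}$ by
$$U_kz=\sum_{j\in J_k}z_j\alpha_ju_j,\qquad
F_ky=(\beta_jf_j(y))_{j\in J_k}.$$
Then $F_kU_l=M_{kl}$ is a block of $M$. Let $t=1/10$ and $x_{k_0-1}=x$, and
define successively
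$$x_k=(I+tU_kF_k)^{-1}x_{k-1},\qquad z^k=F_kx_k .$$
By the first paragraph $\|x_k\|\le1$. Moreover
\begin{equation}\label{rec}
x_k=x-t\sum_{l\le k}U_lz^l,\qquad z^k=F_kx-t\sum_{l\le k}M_{kl}z^l .
\end{equation}

For $j\in J_k$ put $\tilde a_j=2^{-k}a_j$, $\tilde b_j=2^kb_j$ and
$\tilde z_j=2^{-k}z^k_j$. Then $1\le\tilde a_j/\tilde b_j<4$, so
$\|\tilde b\|_2\le\sqrt\sigma$ and $\|\tilde a\|_2\le2\sqrt\sigma$. The second
equation in \eqref{rec} becomes
$$\tilde z=\tilde a-t\sum_{r\ge0}2^{-r}M^{(r)}\tilde z,$$
where $M^{(r)}$ retains only the blocks $M_{k,k-r}$ of $M$. For fixed $r$ these
blocks occupy disjoint rows and disjoint columns, so $\|M^{(r)}\|\le1$. Thus
$\|\tilde z-\tilde a\|_2\le\frac15\|\tilde z\|_2$, which gives
$\|\tilde z-\tilde a\|_2\le\frac14\|\tilde a\|_2\le\frac12\sqrt\sigma$. The first
equation in \eqref{rec} now yields
$$2\ge x^*(x-x_{k_1})=t\langle\tilde b,\tilde z\rangle
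\ge t\big(\sigma-\tfrac12\sigma\big)=\sigma/20.\qedhere$$
\end{proof}

Two classical theorems will be used. The first is due to Grothendieck.

\begin{thm}[cf.\ \cite{P12}]\label{GT}
Let $\varphi$ be a bilinear form on $\ell_\infty^J\times\ell_\infty^J$. There
are probability vectors $q',q''$ on $J$ such that for all $s,t\in\R^J$
$$|\varphi(s,t)|\le2\|\varphi\|\Big(\sum q'_is_i^2\Big)^{1/2}
\Big(\sum q''_jt_j^2\Big)^{1/2}.$$
\end{thm}

The second is due to Pisier. Recall that a space has nontrivial type exactly
when it does not contain $\ell_1^n$'s uniformly.

\begin{thm}[{\cite[Section 3]{P82}}]\label{Pis}
If $E$ has nontrivial type, there are $\theta>0$ and $D<\infty$ with the
following property. For all commuting contractive projections $P_1,\dots,P_n$ on
$E$ and all $z$ with $|\arg z|\le\theta$, the operator
$\prod_k(P_k+e^{-z}(I-P_k))$ has norm at most $D$ on the complexification of
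$E$.
\end{thm}

For a $Y$-valued function $g$ of independent, finitely valued random variables
$\omega_1,\dots,\omega_n$ put
$$\Pi g=\sum_{k=1}^n\big(\E(g\mid\omega_k)-\E g\big).$$
Let $\kappa(Y)\ge1$ be the supremum of the norms of all these projections on the
corresponding $Y$-valued $L_2$-spaces. Since $\Pi$ is self-adjoint,
$\kappa(Y^*)=\kappa(Y)$.

If $Y$ has nontrivial type, then $\kappa(Y)<\infty$. To see this, apply
Theorem~\ref{Pis} to $E=L_2([0,1]^{\mathbb N};Y)$, with $P_k$ the integration in
the $k$-th variable. Then $\Pi$ is the coefficient of $e^{-z}$ in the product,
and it is recovered by integrating over a vertical segment of length $2\pi$
inside the sector.

The following two theorems are our main results.

\begin{thm}\label{main}
Let $Y$ be a 1-complemented subspace of a real Banach space $X$ with a
1-unconditional basis, and let $1\le p<\infty$. If $Y$ has nontrivial type, then
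$L_p(Y)$ is isomorphic to a Banach lattice. The constant of the isomorphism
depends only on $\kappa(Y)$.
\end{thm}

\begin{thm}\label{umd}
Let $Y$ be any 1-complemented subspace of a real Banach space with a
1-unconditional basis, and let $1<p<\infty$. Then $L_p(Y)$ has an unconditional
basis if and only if $Y$ is UMD. If $L_p(Y)$ is isomorphic to a complemented
subspace of $Y$, then $Y$ has an unconditional basis.
\end{thm}

The basis of $X$ gives an unconditional expansion $I_Y=\sum c_jQ_j$ in terms of
Flinn pairs. The difficulty is that the weights $c_j$ may be arbitrarily small.
We remove them by a selection theorem which involves neither the dimension of
$Y$ nor the number of pairs.

\begin{thm}\label{sel}
There is an absolute constant $C$ with the following property. Let
$(u_j,f_j)_{j\in J}$ be a finite family of Flinn pairs in a space $Y$ of
nontrivial type, and let $c\in\R_+^J$ satisfy $\nn c\le1$. Then there is a random
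subset $A$ of $J$ such that
$$\mathbb P(j\in A)=c_j/8\quad(j\in J),\qquad\text{and always}\quad
\nn{1_A}\le C\kappa(Y).$$
\end{thm}

In Hilbert space, selection results of this kind go back to Bourgain and
Tzafriri \cite{BT}, and stronger ones follow from \cite{MSS}. From \cite{BT} we
borrow the scheme of a random choice followed by Grothendieck factorization.

The proof requires three lemmas. In them a finite family of Flinn pairs in $Y$
is fixed and $\kappa=\kappa(Y)$. For $\alpha,\beta\in\R_+^J$ we write
$$\Gamma(\alpha,\beta)=\max_{|s_i|,|t_j|\le1}
\sum_{i,j}s_i\beta_if_i(u_j)\alpha_jt_j .$$

\begin{lem}\label{fact}
For all $\alpha,\beta\in\R_+^J$ there is a strictly positive probability vector
$q$ such that $\nn{\alpha\beta/q}\le C_1\Gamma(\alpha,\beta)$, where $C_1=480$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{GT} to the form defining $\Gamma(\alpha,\beta)$. Let $q$ be
the average of $q'$, $q''$ and the uniform probability on $J$. Then the matrix
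$(q_i^{-1/2}\beta_if_i(u_j)\alpha_jq_j^{-1/2})$ has norm at most
$6\Gamma(\alpha,\beta)$ on $\ell_2$, and Proposition~\ref{key} applies.
\end{proof}

\begin{lem}\label{poisson}
Let $\nn d\le1$ and let $N_j$, $j\in J$, be independent Poisson variables with
means $d_j$. Then for all signs $\e_j$, all $x\in Y$ and all $x^*\in Y^*$,
$$\E\Big\|\sum_j\e_jN_jQ_jx\Big\|\le14\kappa\|x\|,\qquad
\E\Big\|\sum_j\e_jN_jQ_j^*x^*\Big\|\le14\kappa\|x^*\|.$$
\end{lem}

\begin{proof}
The second inequality is the first one for the Flinn pairs $(f_j,u_j)$ in $Y^*$.
After splitting $J$ according to the signs, it is enough to show that
$\E\|\sum N_jQ_jx\|\le7\kappa$ when $\|x\|\le1$.

Put $T=\sum d_jQ_j$, so that $\|T\|\le1$, and take $n\ge\max(2,\sum d_j)$. Let
$V_1,\dots,V_n$ be independent random operators, each equal to $Q_j$ with
probability $d_j/n$ and to $0$ with the remaining probability. Set
$$W_k=(I-T/n)^{-1}(I-V_k),\qquad g=W_n\cdots W_1x .$$
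Since $\|I-V_k\|\le1$, we have $\|g\|\le(1-1/n)^{-n}\le4$ everywhere. Since
$\E W_k=I$, independence gives $\E(g\mid V_k)=W_kx$, and hence
$$\Pi g=\sum_k(W_k-I)x=(I-T/n)^{-1}\Big(T-\sum_kV_k\Big)x .$$
Therefore $\E\|\sum_kV_kx\|\le1+\frac32\cdot4\kappa\le7\kappa$. As $n\to\infty$,
the numbers of times the indices $j$ are drawn converge jointly in distribution
to $(N_j)$. Fatou's lemma completes the proof.
\end{proof}

Let $\mathcal A\subset\R_+^J$ be the closed convex hull of the vectors
$(|f_j(x)|)_j$ with $\|x\|\le1$. Let $\mathcal B$ be the closed convex hull of
the vectors $(|x^*(u_j)|)_j$ with $\|x^*\|\le1$. The proof of the next lemma
follows the estimate of Rudelson and Vershynin \cite{RV} for the cut norm of a
random submatrix.

\begin{lem}\label{cut}
With $d$ and $N=(N_j)$ as in Lemma~\ref{poisson}, we have
$\E\,\Gamma(Na,Nb)\le500\kappa$ for all $a\in\mathcal A$ and $b\in\mathcal B$.
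\end{lem}

\begin{proof}
The function $\Gamma$ is convex in each variable. So we may assume that
$a_j=|f_j(x)|$ and $b_j=|x^*(u_j)|$ with $\|x\|,\|x^*\|\le1$. For
$v,w\in\R_+^J$ put
$$\Phi(v,w)=\max_{|s_i|,|t_j|\le1}\sum_{i,j}s_iv_i\,x^*(Q_iQ_jx)\,w_jt_j .$$
Then $\Gamma(Na,Nb)=\Phi(N,N)$. The function $\Phi$ is increasing in both
variables, and $\Phi(d,d)\le\nn d^2\le1$.

Let $\e_j$ be independent symmetric random signs, independent of everything
else. For any bounded set $S\subset\R^J$, symmetrization and the contraction
principle \cite[Theorem 4.12]{LeT} give
\begin{equation}\label{symm}
\E\sup_{h\in S}\sum_jN_j|h_j|\le\sup_{h\in S}\sum_jd_j|h_j|
+4\,\E\sup_{h\in S}\Big|\sum_j\e_jN_jh_j\Big| .
\end{equation}
Let $N'$ be an independent copy of $N$, and let $z=\sum_j\e_jN'_jQ_jx$. For
fixed $v$, apply \eqref{symm} to $N'$ and the vectors with coordinates
$h_j=\sum_is_iv_ix^*(Q_iQ_jx)$, where $|s_i|\le1$. We get
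$$\E\,\Phi(v,N')\le\Phi(v,d)+4\,\E\sum_iv_i|x^*(Q_iz)| .$$
Now take $v=N$ and integrate. Since $\sum_id_i|x^*(Q_iz)|\le\|z\|$,
Lemma~\ref{poisson} yields
$$\E\,\Phi(N,N')\le\E\,\Phi(N,d)+56\kappa.$$
The same argument in the first variable, with $z^*=\sum_i\e_iN_iQ_i^*x^*$, yields
$$\E\,\Phi(N,d)\le\Phi(d,d)+4\,\E\sum_jd_j|z^*(Q_jx)|\le1+56\kappa .$$
Thus $\E\,\Phi(N,N')\le113\kappa$.

It remains to pass from $N'$ to $N$. The off-diagonal part of a matrix is four
times the average, over all $B\subset J$, of its part supported on
$B\times(J\setminus B)$. For each $B$ the pair $(N1_B,N1_{J\setminus B})$ has the
same distribution as $(N1_B,N'1_{J\setminus B})$. Also
$\E N_j^2=d_j+d_j^2\le2d_j$. Hence
$$\E\,\Phi(N,N)\le2\sum_jd_j|x^*(Q_jx)|+4\,\E\,\Phi(N,N')\le2+452\kappa.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sel}]
Put $\delta=1/(4000\kappa)$ and call $A\subset J$ \emph{admissible} if
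$\nn{1_A}\le4C_1^2/\delta$. We must show that $c/8$ is a convex combination of
indicators of admissible sets. Subsets of admissible sets are admissible. So if
this fails, there is a separating functional with nonnegative coefficients. It
therefore suffices to prove the following statement: if $\nu\in\R_+^J$ satisfies
\begin{equation}\label{opt}
\max\Big\{\sum_j\nu_jd_j:\ d\in\R_+^J,\ \nn d\le1\Big\}=1,
\end{equation}
then $\nu(A)=\sum_{j\in A}\nu_j\ge1/8$ for some admissible $A$.

Let $d$ attain the maximum, so that $m=\nu d$ is a probability vector. We delete
the indices with $m_j=0$, which preserves \eqref{opt}.

The first task is to dominate a large part of $\nu$ by a multiple of a product
$ab$ with $a\in\mathcal A$ and $b\in\mathcal B$. As in the proof of the
Lozanovskii factorization, choose $a$ to maximize $\sum m_j\log a_j$ on
$\mathcal A$, and $b$ to maximize $\sum m_j\log b_j$ on $\mathcal B$. Both sets
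are compact and contain strictly positive vectors, so $a$ and $b$ exist and are
strictly positive. Differentiating along segments issuing from $a$ and from $b$,
we find that
$$\sum_j\frac{m_j}{a_j}|f_j(x)|\le\|x\|,\qquad
\sum_j\frac{m_j}{b_j}|x^*(u_j)|\le\|x^*\|$$
for all $x$ and $x^*$. Thus $\sum s_i(m_i/a_i)f_i$ and $\sum t_j(m_j/b_j)u_j$
have norm at most one whenever $|s_i|,|t_j|\le1$. Consequently
$\Gamma(m/b,m/a)\le1$.

Lemma~\ref{fact} gives a probability vector $q$ with $\nn{m^2/(abq)}\le C_1$. By
the Cauchy--Schwarz inequality and \eqref{opt},
$$\sum_jm_j\Big(\frac{\nu_j}{a_jb_j}\Big)^{1/2}
\le\Big(\sum_j\nu_j\frac{m_j^2}{a_jb_jq_j}\Big)^{1/2}\le C_1^{1/2}.$$
Hence the set $B=\{j:\nu_j\le4C_1a_jb_j\}$ satisfies $m(B)\ge1/2$.

Next let $N_j$ be independent Poisson variables with means $d_j$, and put
$$S=\{j\in B:N_j\ge1\},\qquad\Lambda=\Gamma(Na,Nb).$$
As $d_j\le1$, we have $\mathbb P(N_j\ge1)\ge d_j/2$, and so $\E\,\nu(S)\ge1/4$.
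By Lemma~\ref{cut}, $\delta\,\E\Lambda\le1/8$. Fix a value of $N$ for which
$$\nu(S)-\delta\Lambda\ge1/8 .$$
Then $S\ne\emptyset$, so $\Lambda>0$. A second use of Lemma~\ref{fact} gives a
probability vector $r$ with $\nn{N^2ab/r}\le C_1\Lambda$. Let
$$A=\{j\in S:\nu_j\ge\delta\Lambda r_j\}.$$
Then $\nu(A)\ge\nu(S)-\delta\Lambda\ge1/8$. For $j\in A$ we have
$$1\le\frac{\nu_j}{\delta\Lambda r_j}\le
\frac{4C_1}{\delta\Lambda}\cdot\frac{N_j^2a_jb_j}{r_j}.$$
Therefore $\nn{1_A}\le4C_1^2/\delta$, and $A$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(e_j)$ be the basis of $X$, let $(e_j^*)$ be the coordinate functionals, and
let $P$ be a contractive projection onto $Y$. Define $T_j:Y\to Y$ by
$T_jx=e_j^*(x)Pe_j$. Then $x=\sum T_jx$ for $x\in Y$, and
$\|\sum\theta_jT_j\|\le1$ whenever $|\theta_j|\le1$. In particular
$\|T_j\|\le1$ and $\|I-T_j\|\le1$. From now on $j$ runs over the set $J$,
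possibly infinite, of indices with $T_j\ne0$.

We have $T_j^2=c_jT_j$, where $c_j=e_j^*(Pe_j)$ and $|c_j|\le1$. The operators
$$(I-T_j)^n=I-\Big(\sum_{k=0}^{n-1}(1-c_j)^k\Big)T_j$$
are contractions. This forces $c_j>0$, and in the limit $\|I-T_j/c_j\|\le1$. Thus
$u_j=c_j^{-1/2}Pe_j$ and $f_j=c_j^{-1/2}e_j^*|_Y$ form a Flinn pair in $Y$ (cf.\
\cite[Theorem 3.3]{KR}), and $T_j=c_jQ_j$.

Put $K=C\kappa(Y)$. Let $\Omega$ be the set of all $A\subset J$ such that
$\nn{1_F}\le K$ for every finite $F\subset A$. It is a compact subset of
$\{0,1\}^J$. Apply Theorem~\ref{sel} to an increasing sequence of finite sets
exhausting $J$ and take a weak$^*$ cluster point of the resulting distributions.
This gives a Borel probability $\mu$ on $\Omega$ with
\begin{equation}\label{marg}
\mu\{A:j\in A\}=c_j/8\qquad(j\in J).
\end{equation}

Let $L$ be the space of scalar sequences $a$ for which $Ua=\sum a_ju_j$ converges
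unconditionally, with the norm
$$\|a\|_L=\sup_{|\theta_j|\le1}\Big\|\sum_j\theta_ja_ju_j\Big\|.$$
The unit vectors $\delta_j$ form a 1-unconditional basis of $L$, and
$\|U\|\le1$. For $A\in\Omega$ and $x\in Y$ the series $\sum_{j\in A}f_j(x)u_j$ is
weakly unconditionally Cauchy. Since $Y$ does not contain $c_0$, it converges
unconditionally. Hence
$$F_Ax=(1_A(j)f_j(x))_j$$
defines an operator $F_A:Y\to L$ with $\|F_A\|\le K$. The map $(A,x)\mapsto F_Ax$
is a pointwise limit of continuous maps, so it is measurable. Consider the Banach
lattice
$$Z=\{a\in L_p(\Omega,\mu;L):\ \text{for a.e. $A$, $a_j(A)=0$ for all }
j\notin A\}.$$

\emph{The identity of $Y$ factors through $Z$.} Send $x\in Y$ to the function
$A\mapsto F_Ax$, and send $a\in Z$ to $8\int Ua\,d\mu$. These operators have
norms at most $K$ and $8$. By \eqref{marg} and dominated convergence, their
composition sends $x$ to
$$8\int\sum_{j\in A}Q_jx\,d\mu(A)=\sum_jc_jQ_jx=x.$$

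\emph{The identity of $Z$ factors through $L_p(\Omega\times\Delta;Y)$}, where
$\Delta=\{-1,1\}^J$ carries the Haar measure. Define
$$(Ra)(A,\e)=\sum_j\e_ja_j(A)u_j,\qquad
(R'g)(A)=\int_\Delta\e\cdot F_A\,g(A,\e)\,d\e,$$
where the dot denotes coordinatewise multiplication. Then $\|R\|\le1$, and $R'$
maps into $Z$ with $\|R'\|\le K$. For $i\in A$, the $i$-th coordinate of
$(R'Ra)(A)$ is
$$\int_\Delta\e_i\sum_j\e_ja_j(A)f_i(u_j)\,d\e=a_i(A).$$
So $R'R=I_Z$, and in particular
\begin{equation}\label{equiv}
K^{-1}\|a\|\le\|Ra\|\le\|a\|\qquad(a\in Z).
\end{equation}

The space $L_p([0,1]\times\Omega\times\Delta;Y)$ is isometric to $L_p(Y)$. Hence
each of $L_p(Y)$ and $L_p(Z)$ is isomorphic to a complemented subspace of the
other, with constants depending only on $K$. Each of them is also isometric to
the $\ell_p$-sum of countably many copies of itself. By the decomposition method
of Pe{\l}czy\'nski, $L_p(Y)$ is isomorphic to the Banach lattice $L_p(Z)$, with a
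constant depending only on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{umd}]
Suppose that $Y$ is UMD. Then $Y$ has nontrivial type, and by the preceding proof
it is enough to find an unconditional basis in $W=L_p(Z)$. Put
$\Sigma=[0,1]\times\Omega$ and $\Sigma_j=[0,1]\times\{A:j\in A\}$. Then $W$
consists of those $a\in L_p(\Sigma;L)$ for which each $a_j$ is supported in
$\Sigma_j$.

Working modulo null sets, choose finite algebras
$\mathcal F_0\subset\mathcal F_1\subset\cdots$ generating the $\sigma$-algebra of
$\Sigma$, each obtained from the preceding one by splitting a single atom into
two. We can arrange that $\Sigma_j\in\mathcal F_{k(j)}$ for an increasing
sequence $k(j)$. Let $h_k$ be a nonzero $\mathcal F_k$-measurable function of
mean zero supported on the atom split at step $k$. Consider the following
elements of $W$:
\begin{itemize}
\item[(a)] $1_E\delta_j$, where $E$ is an atom of $\mathcal F_{k(j)}$ contained
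in $\Sigma_j$;
\item[(b)] $h_k\delta_j$, where $k>k(j)$ and $h_k$ is supported in $\Sigma_j$.
\end{itemize}
Their span is dense in $W$. Write a finite linear combination of them as
$$a=a^0+\sum_kh_kv_k,$$
where $a^0$ collects the terms of kind (a) and $v_k=\sum_jv_{kj}\delta_j$. Note
that each $h_kv_k$ belongs to $W$. Below, the implied constants do not depend
on $a$.

We have $a^0_j=\E(a_j\mid\mathcal F_{k(j)})$. Stein's inequality, proved for UMD
spaces by Bourgain \cite[Theorem 4.2.23]{HNVW}, states that
$$\Big\|\sum_j\e_j\E(g_j\mid\mathcal F_{k(j)})\Big\|_{L_p(\Sigma\times\Delta;Y)}
\lesssim\Big\|\sum_j\e_jg_j\Big\|_{L_p(\Sigma\times\Delta;Y)}.$$
Taking $g_j=a_ju_j$ and using \eqref{equiv}, we get $\|a^0\|\lesssim\|a\|$. Hence
$\|a\|\approx\|a^0\|+\|\sum h_kv_k\|$.

For fixed $\e$ the functions $h_k\sum_j\e_jv_{kj}u_j$ are $Y$-valued martingale
differences. By \eqref{equiv} and the UMD property, $\|\sum h_kv_k\|$ is
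equivalent to the average of $\|\sum\pm h_kv_k\|$ over all choices of signs. The
lattice $W$ is isomorphic to $L_p(Y)$, so it has finite cotype and hence finite
concavity. By Maurey's theorem \cite[II, Theorem 1.d.6]{LT}, this average is
equivalent to the norm of the square function. Altogether,
$$\|a\|\approx\|a^0\|+
\Big\|\sum_j\Big(\sum_kh_k^2v_{kj}^2\Big)^{1/2}\delta_j\Big\| .$$
The elements of kind (a) are pairwise disjoint in $W$. So the right side is
unchanged when the signs of the coefficients of $a$ are changed. Thus the
elements (a) and (b) form an unconditional basis of $W$.

Conversely, suppose only that $L_p(Y)$ embeds in a space with an unconditional
basis. We recall why $Y$ is then UMD (cf.\ \cite{A}). Let $(r_k)$ be the
Rademacher functions, and let $r_k\phi_k(r_1,\dots,r_{k-1})$, $k\le n$, be dyadic
martingale differences in $Y$. For each simple $g\in L_p(Y)$ the sequence
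$(r_mg)_m$ is weakly null. So we can choose $m_1<\dots<m_n$ such that the images
of the functions $r_{m_k}\phi_k(r_{m_1},\dots,r_{m_{k-1}})$ are arbitrarily close
to successive blocks of the basis. These functions have the same joint
distribution as the original differences. Hence dyadic martingale differences in
$L_p(Y)$ are uniformly unconditional, and $Y$ is UMD
\cite[Theorem 4.2.5]{HNVW}.

Finally, suppose that $L_p(Y)$ is isomorphic to a complemented subspace of $Y$.
By the last paragraph $Y$ is UMD, so $L_p(Y)$ has an unconditional basis. By the
decomposition method, $Y$ is isomorphic to $L_p(Y)$.
\end{proof}

\begin{rem}
In Theorem~\ref{main} the type assumption enters only through
Lemma~\ref{poisson} and the absence of $c_0$. We do not know whether it can be
removed in general. It can be weakened to $c_0\not\subset Y$, and the constant
made absolute, when the matrix $(e_i^*(Pe_j))$ is symmetric.

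Indeed, the finite sections of this matrix have spectral radius at most one, so
it defines an orthogonal projection on $\ell_2$. Apply Theorem~\ref{sel} in the
range of that projection, where $\kappa=1$ and the numbers $c_j$ and $f_i(u_j)$
are the same as in $Y$. For the resulting sets $A$, the Gram matrix
$(f_i(u_j))_{i,j\in A}$ has norm at most $C$ on $\ell_2$. Proposition~\ref{key}
then gives $\nn{1_A}\le80C$ in $Y$, and the rest of the proof is unchanged.
\end{rem}

\end{document}
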